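\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title{Cutoff for the Adjacent Transposition Shuffle on a Cycle by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

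\begin{abstract}
Defant proved that the adjacent transposition shuffle on the $n$-cycle has total variation cutoff at time $n^2\log n/(8\pi^2)$, with a window of order at most $n^2\log\log n$. We give a short, self-contained proof, with a window of order at most $n^2$. We obtain a uniform permutation by sorting $n$ independent points on a circle, and we bound the whole spectrum of the shuffle at once by Fourier series in those points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shuffling}
Many ways of shuffling a deck leave it far from random until a critical time and then randomize it almost immediately. Random transpositions \cite{DS} and riffle shuffles \cite{BD} are the classical examples. Shuffles that only exchange neighboring cards are harder to analyze because their spectra are not known explicitly. For cards arranged along a path, Wilson \cite{Wilson} located the mixing time up to a factor of $2$, and Lacoin \cite{LacoinSegment} used monotonicity to prove that the transition is abrupt. For cards arranged around a cycle, the corresponding theorem is due to Defant \cite{Defant}. The purpose of this article is to give an elementary proof of it.

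\subsection{Mixing Times and Cutoff}
Consider an irreducible continuous-time Markov chain on a finite set, with transition probabilities $P_t$ and stationary law $\nu$. Its distance from equilibrium at time $t$ is
\[
d(t)=\max_z\|P_t(z,\cdot)-\nu\|_{\mathrm{TV}}=\max_z\max_{B}|P_t(z,B)-\nu(B)|,
\]
which is nonincreasing in $t$. Its \emph{mixing time} at level $\varepsilon\in(0,1)$ is $\inf\{t\geq0:d(t)\leq\varepsilon\}$. A sequence of chains has \emph{cutoff} at times $t_n$ if, at every fixed level, the mixing time of the $n$-th chain is asymptotic to $t_n$. See \cite{LP} for background.

\subsection{Setup and Main Result}
Let $n\geq3$. Both the cards and the positions are indexed by $\ZZ/n\ZZ$, and a permutation $\sigma\in\SSS_n$ puts card $i$ in position $\sigma(i)$. We write $(x,y)$ for the transposition of $x$ and $y$, and we set $\tau_x=(x,x+1)$. The \emph{adjacent transposition shuffle on the cycle} has generator
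\[
\LL f(\sigma)=\sum_{x\in\ZZ/n\ZZ}\bigl(f(\tau_x\sigma)-f(\sigma)\bigr).
\]
The uniform measure $\pi_n$ is reversible. Let $\mu_t$ be the law at time $t$ of the shuffle started from the identity, and let $d_n(t)$ and $\tmix(\varepsilon)$ be its distance from equilibrium and its mixing time. Relabeling the cards shows that $d_n(t)=\|\mu_t-\pi_n\|_{\mathrm{TV}}$. Put
\[
\lambda_n=2-2\cos(2\pi/n)\quad\text{and}\quad t_n=\frac{\log n}{2\lambda_n},
\]
and note that $16/n^2\leq\lambda_n\leq4\pi^2/n^2$.

\begin{maintheorem}\label{thm:main}
For each $\varepsilon\in(0,1)$, there exists $C_\varepsilon>0$ such that
\[
t_n-C_\varepsilon n^2\leq\tmix(\varepsilon)\leq t_n+C_\varepsilon n^2
\]
whenever $n$ is large enough. Hence, the shuffle has cutoff at time $n^2\log n/(8\pi^2)$.
\end{maintheorem}

This contains the main theorem of \cite{Defant}, whose upper bound has an additional term of order $n^2\log\log n$.

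\subsection{Related Work}
Defant's proof is entropic. It exposes the cards in a random order, controls the resulting errors by a multiscale estimate for a two-copy process, and concludes with a logarithmic Sobolev inequality.

A second route comes from the exclusion process, for which cutoff on the cycle was proved by Lacoin \cite{LacoinCircle}. Hermon, Kozma, and Salez \cite{HKS} treated exclusion on many other graphs. Refining a comparison of Alon and Kozma \cite{AK}, they used the octopus inequality of Caputo, Liggett, and Richthammer \cite{CLR} to replace short jumps by long ones. Alon \cite{Alon} and Jiang \cite{Jiang} applied this method to labeled cards.

The work closest to ours is Jiang's. In his analysis of the Rudvalis shuffle, he bounds the heat trace of the interchange process on a cycle with one slow edge \cite[Proposition~4.3]{Jiang}. Slowing an edge increases the heat trace, so the upper bound in Theorem~\ref{thm:main}, including the $n^2$ window, can also be deduced from his estimate. His argument decomposes the regular representation into irreducibles. Those with a very long first row are compared with independent particles, using the octopus inequality, harmonic functions on tuples, a collision estimate, and the branching rule. The rest need a second argument, based on the content formula and a division of the cycle into blocks.

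We share with these works the idea of comparing with independent particles that make long jumps, and the comparison of spectra through Dirichlet forms goes back to Diaconis and Saloff-Coste \cite{DSC}. The difference is that our particles live in the continuum, where they almost surely do not collide. One comparison therefore handles all $n$ cards, with no representation theory and no division into small and large representations. All that remains of the octopus inequality is its three-vertex case, which we prove in a few lines. The new ingredients are the insertion inequality in Lemma~\ref{lem:insertion} and its use in Proposition~\ref{prop:translation}.

\subsection{Proof Strategy and Outline}
Attach to each card an independent uniform point on a circle, and arrange the cards in the order of their points. Sliding one point along the circle moves its card past several others. In Section~\ref{sec:insertion}, we bound the cost of such a move by the Dirichlet form of the shuffle, with the right constant. In Section~\ref{sec:sorting}, we observe that sliding a point is a translation of a torus and is thus diagonalized by Fourier series. This bounds $d_n(t)$ by a sum over a lattice, which we estimate in Section~\ref{sec:lattice}. Section~\ref{sec:finish} deduces the upper bound and proves the lower bound by Wilson's method, and Section~\ref{sec:future} raises a question.

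\section{Transpositions and Insertions}\label{sec:insertion}

Functions on $\SSS_n$ are real-valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi_n)$. The group acts on this space by the isometries $(gf)(\sigma)=f(g^{-1}\sigma)$. A transposition $\tau$ acts as a self-adjoint operator, and $\|f-\tau f\|^2=2\langle f,f-\tau f\rangle$. The \emph{Dirichlet form} of the shuffle is
\[
\DD(f)=\langle f,-\LL f\rangle=\frac12\sum_x\|f-\tau_xf\|^2.
\]
Fix $f$. For $1\leq k\leq n-1$, let
\[
T_k=\sum_x\|f-(x,x+k)f\|^2,
\]
so that $T_1=2\DD(f)$.

Our first lemma is known. It follows from the three-vertex octopus inequality \cite{CLR} and is a form of the moving particle lemma \cite{Chen}. The device of squaring in the group algebra appears in Cesi's work \cite{Cesi}.

\begin{lemma}\label{lem:transposition}
For $1\leq k\leq n-1$, we have $T_k\leq k^2T_1$.
\end{lemma}

\begin{proof}
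Let $k\geq2$, and consider the transpositions $a=(x,x+k-1)$, $b=(x+k-1,x+k)$, and $c=(x,x+k)$. Each of $ab+ba$, $bc+cb$, and $ca+ac$ is the sum of the two $3$-cycles on these three vertices. The numbers $\alpha=1/(k-1)$, $\beta=1$, and $\gamma=-1/k$ satisfy $\alpha\beta+\beta\gamma+\gamma\alpha=0$. Hence, the self-adjoint operator $N=\alpha a+\beta b+\gamma c$ satisfies
\[
N^2=(\alpha^2+\beta^2+\gamma^2)I=(\alpha+\beta+\gamma)^2I.
\]
Since $\alpha+\beta+\gamma>0$, it follows that $\langle f,Nf\rangle\leq(\alpha+\beta+\gamma)\|f\|^2$. Equivalently,
\[
\alpha\|f-af\|^2+\beta\|f-bf\|^2+\gamma\|f-cf\|^2\geq0.
\]
Summing over $x$ gives $T_k/k\leq T_{k-1}/(k-1)+T_1$, so $T_k/k\leq kT_1$ by induction.
\end{proof}

For $x\in\ZZ/n\ZZ$ and any integer $k\geq0$, define the \emph{insertion}
\[
g_{x,k}=\tau_x\tau_{x+1}\cdots\tau_{x+k-1},
\]
with $g_{x,0}=\id$. The arrangement $g_{x,k}^{-1}\sigma$ is obtained from $\sigma$ by moving the card in position $x$ forward $k$ times, one adjacent swap at a time. The triangle inequality would prove the next lemma with $2k^2$ in place of $k(k+1)$, but that would cost a factor of $2$ in the mixing time.

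\begin{lemma}\label{lem:insertion}
For every $k\geq0$, we have
\[
\sum_x\|f-g_{x,k}f\|^2\leq k(k+1)\DD(f).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $k\geq1$, and write $g=g_{x,k-1}$ and $\tau=\tau_{x+k-1}$, so that $g_{x,k}=g\tau$. The conjugate $\tau'=g\tau g^{-1}$ is the transposition of $g(x+k-1)=x$ and $g(x+k)$. By rotational symmetry, $\tau'=(x,x+k')$ for some $k'\in\{1,\ldots,n-1\}$ that does not depend on $x$. If $k\leq n-1$, then $g$ fixes $x+k$, so $k'=k$. Thus, $k'\leq k$ in all cases.

The function $v=gf-g\tau f=gf-\tau'gf$ satisfies $\tau'v=-v$ and $\|v\|=\|f-\tau f\|$. Therefore,
\[
\|f-g_{x,k}f\|^2-\|f-g_{x,k-1}f\|^2=2\langle f,v\rangle=\langle f-\tau'f,v\rangle\leq\|f-\tau'f\|\,\|f-\tau f\|.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:transposition}, the sum of the right-hand side over $x$ is at most $\sqrt{T_{k'}T_1}\leq2k\DD(f)$. The lemma follows by induction on $k$.
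\end{proof}

\section{Sorting Points on a Circle}\label{sec:sorting}

\subsection{The Sorting Map}
Let $\TT=(\RR/n\ZZ)^n$, with coordinates indexed by the cards and with uniform probability measure $\mathrm{d}u$. Write $e_i$ for the coordinate vectors, and let $\1=\sum_ie_i$. Almost every $u\in\TT$ has coordinates that are distinct modulo $1$. For such $u$, define
\begin{equation}\label{eq:sorting}
\sigma_u(i)=\sum_j\lceil u_i-u_j\rceil\pmod n.
\end{equation}
If $u_j=a_j+v_j$ with $a_j\in\ZZ/n\ZZ$ and $v_j\in[0,1)$, then
\[
\sigma_u(i)=|\{j:v_j<v_i\}|-\sum_ja_j\pmod n.
\]
Thus, $\sigma_u$ is a permutation: it sorts the cards by the fractional parts $v_j$ and then rotates the deck. This is the classical correspondence between alcoves and affine permutations \cite[Chapter~4]{Humphreys}, reduced modulo $n$. We need only the following properties.
\begin{enumerate}
\item[(i)] Adding a real multiple of $\1$ to $u$ does not change $\sigma_u$.
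\item[(ii)] Adding any $e_j$ to $u$ subtracts $1$ from the position of every card.
\item[(iii)] Permuting the coordinates of $u$ permutes the card labels in the same way.
\item[(iv)] Let $u_i$ increase while the other coordinates stay fixed. Then $\sigma_u$ changes only when $u_i$ crosses a point of $u_j+\ZZ$ for some $j\neq i$. At each crossing, $\sigma_u$ is replaced by $\tau_{\sigma_u(i)}\sigma_u$.
\end{enumerate}
The first three are immediate from the formulas above. For (iv), a crossing raises $\lceil u_i-u_j\rceil$ by $1$, lowers $\lceil u_j-u_i\rceil$ by $1$, and changes no other term in \eqref{eq:sorting}. Card $i$ therefore advances by one position, and card $j$, the only other card that moves, must take its place.

For $f\colon\SSS_n\to\RR$, define $\widetilde f(u)=f(\sigma_u)$.

\begin{proposition}\label{prop:translation}
The map $f\mapsto\widetilde f$ is an isometry from $L^2(\pi_n)$ into $L^2(\TT)$. For every $h>0$,
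\begin{equation}\label{eq:translation}
\sum_i\int_\TT\bigl(\widetilde f(u+he_i)-\widetilde f(u)\bigr)^2\dd u\leq(n^2h^2+2nh)\,\DD(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be uniform on $\TT$, and let $K_i$ be the number of crossings in (iv) as $u_i$ increases by $h$. Then, almost surely,
\[
\widetilde f(u+he_i)=(g_{\sigma_u(i),K_i}f)(\sigma_u).
\]
Given $u_i$, the variable $K_i$ is a sum of $n-1$ independent terms, one for each $j\neq i$. Each term is $\lfloor h\rfloor$ plus a Bernoulli variable with parameter $h-\lfloor h\rfloor$, so it has mean $h$ and variance at most $h$. Hence, all $K_i$ have the law of a single variable $K$, and
\[
\E[K(K+1)]=\E[K]^2+\Var(K)+\E[K]\leq n^2h^2+2nh.
\]

Adding $e_i$ to $u$ preserves both the law of $u$ and the value of $K_i$, and so does permuting the coordinates other than $u_i$. By (ii) and (iii), these operations rotate the deck and relabel the cards other than $i$. Together they can carry any arrangement to any other. It follows that $\sigma_u$ is uniform on $\SSS_n$ and independent of $K_i$. This proves the isometry claim.

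Now let $\sigma$ be uniform and independent of $K$. Since $\sigma(i)$ runs over all positions as $i$ runs over the cards, the left-hand side of \eqref{eq:translation} equals
\[
\E\sum_i\bigl((g_{\sigma(i),K}f)(\sigma)-f(\sigma)\bigr)^2=\E\sum_x\|g_{x,K}f-f\|^2.
\]
By Lemma~\ref{lem:insertion}, this is at most $\E[K(K+1)]\,\DD(f)$.
\end{proof}

\subsection{A Bound on the Whole Spectrum}
For $\xi\in(\frac1n\ZZ)^n$, let
\[
\widehat f(\xi)=\int_\TT\widetilde f(u)e^{-2\pi\mathrm{i}\,\xi\cdot u}\dd u.
\]
By (i) and (ii), the function $\widetilde f$ is invariant under translation by real multiples of $\1$ and by the vectors $e_i-e_j$. Consequently, $\widehat f$ is supported on the lattice
\[
\Lambda=\Bigl\{\xi\in\RR^n:\sum_i\xi_i=0\text{ and }\xi_i-\xi_j\in\ZZ\text{ for all }i,j\Bigr\}\subseteq(\tfrac1n\ZZ)^n.
\]
From now on, let $\ell=\log n$, and define
\[
\phi(y)=\ell\log\Bigl(1+\frac{y^2}{\ell}\Bigr),\qquad\Phi(\xi)=\sum_i\phi(\xi_i),\qquad A_n=\frac{n^2}{4\pi^2}+\frac{n\sqrt\ell}{\pi}.
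\]
One should think of $\phi(y)$ as $y^2$ and of $A_n$ as $1/\lambda_n$.

\begin{proposition}\label{prop:trace}
For every $t>0$, we have
\[
4d_n(t)^2\leq\sum_{\xi\in\Lambda\setminus\{0\}}e^{-2t\Phi(\xi)/A_n}.
\]
\end{proposition}

\begin{proof}
By Parseval's identity, \eqref{eq:translation} says that
\[
\sum_{\xi\in\Lambda}|\widehat f(\xi)|^2\sum_i2\bigl(1-\cos(2\pi h\xi_i)\bigr)\leq(n^2h^2+2nh)\,\DD(f).
\]
Integrate this inequality over $h>0$ against $\ell e^{-bh}\dd h/h$, where $b=2\pi\sqrt\ell$. On the right, we get $\ell(n^2/b^2+2n/b)\DD(f)=A_n\DD(f)$. On the left, we use the identity
\[
\int_0^\infty2(1-\cos ah)\,e^{-bh}\,\frac{\mathrm{d}h}{h}=\log\Bigl(1+\frac{a^2}{b^2}\Bigr),
\]
which is checked by differentiating in $a$. The result is
\begin{equation}\label{eq:comparison}
\sum_{\xi\in\Lambda}|\widehat f(\xi)|^2\,\Phi(\xi)\leq A_n\DD(f).
\end{equation}

Let $(f_p)$ be an orthonormal basis of the mean-zero functions on $\SSS_n$ with $-\LL f_p=\gamma_pf_p$. The squared $L^2(\pi_n)$ distance between $1$ and the density of $P_t(\sigma,\cdot)$ is $\sum_pe^{-2t\gamma_p}f_p(\sigma)^2$. By the Cauchy--Schwarz inequality, this is at least $4\|P_t(\sigma,\cdot)-\pi_n\|_{\mathrm{TV}}^2=4d_n(t)^2$. Averaging over $\sigma$ gives the standard bound
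\[
4d_n(t)^2\leq\sum_pe^{-2t\gamma_p}.
\]
Because $f\mapsto\widetilde f$ is an isometry and $f_p$ has mean zero, the numbers $|\widehat f_p(\xi)|^2$ form a probability distribution on $\Lambda\setminus\{0\}$. Since $\DD(f_p)=\gamma_p$, the bound \eqref{eq:comparison} and Jensen's inequality give
\[
e^{-2t\gamma_p}\leq\sum_{\xi\in\Lambda\setminus\{0\}}|\widehat f_p(\xi)|^2\,e^{-2t\Phi(\xi)/A_n}.
\]
Finally, the functions $\widetilde f_p$ are orthonormal, so Bessel's inequality gives $\sum_p|\widehat f_p(\xi)|^2\leq1$ for each $\xi$. Summing over $p$ completes the proof.
\end{proof}

\section{The Lattice Sum}\label{sec:lattice}

The shortest nonzero vectors of $\Lambda$ are the $2n$ vectors $\pm(e_i-\1/n)$, and $\Phi$ is close to $1$ on each of them. This suggests that the sum in Proposition~\ref{prop:trace} becomes bounded when $2t/A_n$ reaches $\log n$. To prove it, we use that $\phi$ is even and increasing on $[0,\infty)$, and that
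\begin{equation}\label{eq:phi}
\phi(y)\geq\log(1+y^2)\quad\text{and}\quad\phi(y)\geq y^2-\frac{y^4}{2\ell}.
\end{equation}
The first bound is Bernoulli's inequality, and the second follows from $\log(1+z)\geq z-z^2/2$ for $z\geq0$.

\begin{lemma}\label{lem:lattice}
There is an absolute constant $C_0$ such that $\sum_{\xi\in\Lambda}e^{-\ell\Phi(\xi)}\leq C_0$ for all large $n$.
\end{lemma}

\begin{proof}
The coordinates of a vector $\xi\in\Lambda$ agree modulo $1$, so $\xi_i=m_i-\theta$ for some integers $m_i$ and some $\theta\in(-1/2,1/2]$. Since they sum to zero, $\theta=r/n$, where $r=\sum_im_i$. In particular, $1+|r|\leq\prod_i(1+|m_i|)$, so
\[
e^{-\ell\Phi(\xi)}\leq\frac1{(1+|r|)^2}\prod_i(1+|m_i|)^2e^{-\ell\phi(m_i-r/n)}.
\]
Summing over $r$ and the $m_i$ with no constraint between them gives
\[
\sum_{\xi\in\Lambda}e^{-\ell\Phi(\xi)}\leq\sum_{|r|\leq n/2}\frac{G(r/n)^n}{(1+|r|)^2},\qquad\text{where}\quad G(\theta)=\sum_{m\in\ZZ}(1+|m|)^2e^{-\ell\phi(m-\theta)}.
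\]
As $G$ is even, it suffices to show that $G(\theta)\leq1+O(1/n)$ uniformly for $0\leq\theta\leq1/2$.

If $|m|\geq2$, then $y=|m-\theta|\geq|m|-1/2\geq3/2$, so $1+y^2>e$. For $\ell\geq2$, the first bound in \eqref{eq:phi} gives
\[
e^{-\ell\phi(y)}\leq(1+y^2)^{-\ell}\leq e^{2-\ell}y^{-4}\leq\frac{e^2}{n(|m|-1/2)^4}.
\]
These values of $m$ thus contribute $O(1/n)$ to $G(\theta)$.

The terms with $|m|\leq1$ contribute at most
\[
H=e^{-\ell\phi(\theta)}+8e^{-\ell\phi(1-\theta)}.
\]
If $\theta\leq1/\ell$, the second bound in \eqref{eq:phi} gives $\ell\phi(1-\theta)\geq\ell(1-\theta)^2-1/2\geq\ell-5/2$, so $H\leq1+8e^{5/2}/n$. If $1/\ell<\theta\leq1/2$, the first bound in \eqref{eq:phi} and Bernoulli's inequality give
\[
H\leq(1+\ell^{-2})^{-\ell}+8(4/5)^\ell\leq1-\frac1{\ell+1}+8(4/5)^\ell,
\]
which is at most $1$ for large $n$.
\end{proof}

\section{Proof of Cutoff}\label{sec:finish}

\subsection{The Upper Bound}

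\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
A nonzero vector $\xi\in\Lambda$ has two unequal coordinates, and they differ by at least $1$. Hence, $|\xi_i|\geq1/2$ for some $i$, and $\Phi(\xi)\geq\log(5/4)>1/5$ by \eqref{eq:phi}. Let $s\geq0$ and $t=A_n(\ell+s)/2$. For large $n$, Proposition~\ref{prop:trace} and Lemma~\ref{lem:lattice} give
\[
4d_n(t)^2\leq\sum_{\xi\in\Lambda\setminus\{0\}}e^{-(\ell+s)\Phi(\xi)}\leq C_0e^{-s/5}.
\]
Choose $s=s(\varepsilon)$ so that the right-hand side is at most $4\varepsilon^2$. Since $A_n\leq1/\lambda_n+n\sqrt\ell$ and $A_n\leq n^2$, we obtain
\[
\tmix(\varepsilon)\leq t\leq t_n+n\ell^{3/2}+sn^2\leq t_n+(1+s)n^2.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
This half is Wilson's eigenfunction argument \cite{Wilson}, with the test function used in \cite{Defant}. We include it to keep the proof self-contained.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
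Let $F(\sigma)=\sum_i\cos(2\pi(\sigma(i)-i)/n)$. Each card performs a simple random walk that jumps at rate $1$ in each direction, so $\LL F=-\lambda_nF$ and $\E_{\mu_t}[F]=ne^{-\lambda_nt}$. One swap changes $F$ by at most $4\pi/n$. Therefore,
\[
\LL(F^2)+2\lambda_nF^2=\sum_x(\tau_xF-F)^2\leq\frac{16\pi^2}{n}.
\]
The variance $V(t)=\Var_{\mu_t}(F)$ thus satisfies $V(0)=0$ and $V'\leq-2\lambda_nV+16\pi^2/n$. It follows that $V(t)\leq8\pi^2/(n\lambda_n)\leq5n$ for all $t$. Letting $t\to\infty$ shows that $\E_{\pi_n}[F]=0$ and $\Var_{\pi_n}(F)\leq5n$.

Fix $s>0$, and let $t=t_n-s/\lambda_n$, which is positive for large $n$. Then $\E_{\mu_t}[F]=e^s\sqrt n$. By Chebyshev's inequality, the event $\{F\geq e^s\sqrt n/2\}$ has probability at least $1-20e^{-2s}$ under $\mu_t$ and at most $20e^{-2s}$ under $\pi_n$. Hence, $d_n(t)\geq1-40e^{-2s}$. Choosing $s=s(\varepsilon)$ so that this exceeds $\varepsilon$ gives $\tmix(\varepsilon)\geq t\geq t_n-sn^2/16$.

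Because $\lambda_n\sim4\pi^2/n^2$, the two bounds together give $\tmix(\varepsilon)\sim n^2\log n/(8\pi^2)$.
\end{proof}

\section{Further Directions}\label{sec:future}

The sorting map relies on the cyclic order of the vertices, whereas the methods of \cite{HKS,Alon} apply to many graphs. It would be useful to know how far the present shortcut extends.

\begin{question}
For the interchange process on $(\ZZ/n\ZZ)^d$ with $d\geq2$, is there a rule for matching independent uniform points to vertices that satisfies an analogue of Proposition~\ref{prop:translation} with the optimal leading constant?
\end{question}

\end{document}
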